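# Poincaré's Polyhedron Theorem with Sharp Conditions at Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Anan′in–Grossi version of Poincaré's Polyhedron Theorem to noncompact polyhedra with faces of arbitrary codimension. Uniform separation of faces is replaced by separation at a scale $\rho(r)$ at distance $r$ from a base point, subject only to $\int^\infty\rho=\infty$. We also give a necessary and sufficient condition for tessellation that applies to immersed polyhedra, so that simplicity need not be verified. It asks for an exhausting function with gradient in an Orlicz class. In every dimension $n\ge3$, we show that the integral condition is optimal and determine exactly which Orlicz classes guarantee discreteness and which guarantee tessellation.

## 1. Introduction

**1.1.** Let $P$ be a polyhedron in a simply-connected Riemannian $n$-manifold $M$, and suppose that its codimension $1$ faces are paired by isometries. Poincaré's Polyhedron Theorem (PPT) gives conditions under which these isometries generate a discrete group $G$ and the copies of $P$ tessellate $M$. Two of the conditions are local. The pairings must send the inner side of a face to the outer side of its partner. The copies of $P$ must also close up around each codimension $2$ face with total angle $2\pi$.

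For noncompact $P$ this is not enough, because remote thin parts of infinitely many copies may accumulate in a bounded region. This paper is about what has to be added. No finiteness of the volume of $P$ or of its faces is assumed.

**1.2.** The classical supplement is completeness of the glued space. For convex polyhedra in constant curvature it is analysed in [EPe]. Versions designed for complex hyperbolic lattices use invariant horoballs at the cusps [DPP], and Dirichlet–Selberg domains are treated in [Du].

Anan′in and Grossi [AGr, Theorem 3.5 and Proposition 2.2] found a supplement that works in any curvature and involves only the shape of $P$. Their theorem has three restrictions:

- there are no faces of codimension $>2$;
- the faces are uniformly separated away from their intersections;
- the polyhedron is simple, that is, embedded.

They ask for the removal of the first and the third in [AGr, 4.3 and 1.3]. With da Silva [AGS], they later allowed faces of higher codimension for compact polyhedra in dimensions $3$ and $4$, under a connectedness condition and a condition on stabilizers. That paper also proposes to ease the verification of simplicity by cutting the polyhedron into pieces.

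**1.3.** Theorem 3.4 extends the theorem of [AGr] to polyhedra made of finitely many pieces, with faces of all codimensions. The metric hypotheses of [AGr] are replaced by a single separation condition at a scale $\rho(r)$, which may tend to zero as long as $\int^\infty\rho=\infty$. Then $P$ tessellates $M$ if and only if the pairings do not slide a face of codimension $>2$ along itself to infinity. Such sliding is impossible for a face that contains a vertex. For $\rho\equiv1$, discreteness and the usual presentation of $G$ hold even if sliding occurs.

Theorem 3.7 applies to arbitrary immersed polyhedra. Suppose that $P$ has an exhausting function that is compatible with the pairings and has gradient in $L^p+L^\infty$. If $p>2$, then $G$ is discrete and the interior of $P$ is embedded as a fundamental region. If also $p>n-1$, then $P$ tessellates $M$. Conversely, every polyhedron that tessellates a complete $M$ has such a function.

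Proposition 3.9 shows that, for $n\ge3$, none of these thresholds can be improved. The exponents $2$ and $n-1$ are sharp even on the finer scale of Orlicz classes.

**1.4.** The glued space and its local study in codimensions $1$ and $2$ are adapted from [AGr], and the use of several pieces comes from [AGS]. Our main tool is that the developing map is injective once almost all geodesic discs lift to the glued space. This is in the spirit of the Zorich–Gromov global homeomorphism theorem (see [HPa]). That theorem, however, assumes $n$-parabolicity of the whole source manifold, whereas our hypotheses concern a single tile. The link between completeness and proper Lipschitz functions goes back to [Gor]. The Orlicz condition is Calderón's [Cal], and it is used on almost all hyperplanes in [KRSS].

## 2. Preliminaries

Throughout, $M$ is a connected and simply-connected Riemannian manifold of dimension $n\ge2$, not necessarily complete, with distance $d$. We use the theorem of van Dantzig and van der Waerden that $\operatorname{Isom}M$ acts properly on $M$ (see [KNo, Chapter I, §4]).

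**2.1. Polyhedra.** A *polyhedron* is a locally compact separable metrizable space $P$ equipped with

- a proper, locally injective, continuous map $f:P\to M$;
- a locally finite partition into connected smooth manifolds, called *strata*, each of which is immersed by $f$.

The closure $F$ of a stratum $F^\circ$ is a *face*. We require $\partial F:=F\setminus F^\circ$ to be a union of strata of lower dimension. Faces of dimension $n-1$, $n-2$, and $\le n-3$ are called *facets*, *edges*, and *corners*. Let $Z_k$ be the union of the faces of dimension $\le k$, and put $Z:=Z_{n-3}$ and $P^\circ:=P\setminus Z_{n-1}$. We also require the following.

**I.** $P$ has finitely many connected components, and they are its $n$-dimensional faces.

**II.** If $s$ is a facet, $f$ maps a neighbourhood of each point of $s^\circ$ homeomorphically onto a half-ball in a chart of $M$, the flat side corresponding to $s$.

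**III.** Each edge $e$ lies in exactly two facets. Near a point of $e^\circ$, their images are smooth hypersurfaces with common boundary $f(e)$. They cut a small tube around $f(e)$ into two closed wedges, and $f$ maps a neighbourhood of the point homeomorphically onto one of them.

Faces may be tangent to each other, and no local model is prescribed at the corners.

**2.2. Face-pairings.** A *face-pairing* consists of an involution $s\mapsto\bar s$ of the set of facets, homeomorphisms $\iota_s:s\to\bar s$ taking strata onto strata, and isometries $I_s$ of $M$ such that
$$f\iota_s=I_sf\ \text{ on }s,\qquad \iota_{\bar s}=\iota_s^{-1},\qquad I_{\bar s}=I_s^{-1}.$$
Let $G$ be the group generated by the $I_s$. If $P$ is disconnected, we assume given a set $T$ of facets whose pairings join the components into a tree, with $I_s=1$ for $s\in T$. The last requirement can always be met by moving the components by isometries. If $P$ is connected, $T:=\varnothing$.

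Given an edge $e_0$ and a facet $s_1\supset e_0$, put $e_j:=\iota_{s_j}e_{j-1}$ and let $s_{j+1}$ be the facet other than $\bar s_j$ that contains $e_j$. This sequence is a *geometric cycle* of length $\ell$ if
$$(e_\ell,s_{\ell+1})=(e_0,s_1),\qquad I_{s_\ell}\cdots I_{s_1}=1,\qquad \iota_{s_\ell}\cdots\iota_{s_1}=\mathrm{id}\ \text{ on }e_0.$$
The third equality is automatic if $f$ is injective on $e_0$. The *total angle* at $x\in e_0^\circ$ is the sum of the interior angles of $P$ at the points $x_j:=\iota_{s_j}\cdots\iota_{s_1}x$, $0\le j<\ell$. From now on we assume the two local conditions of [AGr]:

**(1)** each $I_s$ takes the inward normals of $s^\circ$ to the outward normals of $\bar s^\circ$;

**(2)** each edge belongs to a geometric cycle whose total angle is $2\pi$ at some point.

Let $\Gamma$ be the group with one generator $\gamma_s$ for each facet and the following relations: $\gamma_s\gamma_{\bar s}=1$ for all $s$; $\gamma_s=1$ for $s\in T$; and $\gamma_{s_\ell}\cdots\gamma_{s_1}=1$ for the cycles in (2). It acts on $M$ through $\gamma_s\mapsto I_s$. Let $J$ be the quotient of $\Gamma\times(P\setminus Z)$ by the equivalence relation generated by
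$$(\gamma,x)\sim(\gamma\gamma_s^{-1},\iota_sx),\qquad x\in s.$$
Note that the corners are left out. We write $[\gamma,x]$ for the class of $(\gamma,x)$ and define $\varphi:J\to M$ by $\varphi[\gamma,x]:=\gamma f(x)$. The *trace* of a subset of $J$, or of a path in $J$, is the set of those $x\in P$ for which it contains some $[\gamma,x]$.

**2.3. Lemma.** *$J$ is a connected manifold and $\varphi$ is a local homeomorphism. Each point of $J$ has finitely many representatives $(\gamma_i,x_i)$. It has a base of neighbourhoods whose preimages are of the form $\bigcup_i\{\gamma_i\}\times U_i$, where $U_i$ is a small neighbourhood of $x_i$.*

**Proof.** We argue as in the first step of the proof of [AGr, Theorem 3.5]. Points of $P^\circ$ need no comment. For $x\in s^\circ$, the class of $(1,x)$ consists of $(1,x)$ and $(\gamma_s^{-1},\iota_sx)$. By (1), the two half-balls form a ball.

Let $x\in e_0^\circ$ and put $g_j:=\gamma_{s_j}\cdots\gamma_{s_1}$. The class of $(1,x)$ consists of the pairs $(g_j^{-1},x_j)$, $0\le j<\ell$. Use the normal exponential map of the edge to introduce coordinates $(w,u,\theta)$ near $f(x)$, where $w$ lies on the edge and $(u,\theta)$ are polar coordinates in the normal plane. A smooth hypersurface bounded by the edge is, for small $u$, the graph of a function $\theta(w,u)$ that is continuous up to $u=0$.

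Consecutive wedges share a hypersurface and, by (1), lie on opposite sides of it. So, for a suitable orientation, the $j$th wedge is $\{\theta_j\le\theta\le\theta_{j+1}\}$, where $\theta_0<\dots<\theta_\ell$ for $u>0$. Since the cycle is geometric, $\theta_\ell-\theta_0$ is a constant multiple of $2\pi$. At $u=0$ it equals the total angle. Thus the total angle is locally constant on $e_0^\circ$, and by (2) it is $2\pi$. Hence the wedges fill a tube and meet only at points identified in $J$.

These neighbourhoods can be taken arbitrarily small and the classes are finite, so $J$ is Hausdorff. The relations coming from $T$ make each copy of $P\setminus Z$ connected in $J$, and the generators $\gamma_s$ join all the copies. ∎

We pull the metric of $M$ back to $J$. Then $\Gamma$ acts on $J$ by isometries, and the disjoint open sets $[\gamma,P^\circ]$ cover $J$ up to a null set.

**2.4. Definition.** The polyhedron $P$ is *fundamental* if $\varphi$ is injective and its image has full measure. It *tessellates* $M$ if, in addition, the family $gf(P)$, $g\in G$, is locally finite.

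If $P$ is fundamental, then $f$ embeds $P^\circ$, and the open sets $\gamma f(P^\circ)$, $\gamma\in\Gamma$, are pairwise disjoint. Hence $G$ is discrete and $\Gamma\to G$ is an isomorphism. If $P$ tessellates $M$, its copies cover $M$, since their union is closed and dense.

Fix a continuous function $\kappa:M\to(0,1]$ smaller than the injectivity radius. For $y\in J$, let $B_y$ be the open ball of radius $\kappa(\varphi y)$ centred at $\varphi y$. We identify it with a Euclidean ball by normal coordinates. A *disc* at $y$ is the intersection of $B_y$ with a $2$-plane through the centre. Let $\Omega_y\subset B_y$ be the set of points whose radial segment lifts to a path issuing from $y$. This set is open, and radial lifting gives a continuous section $\sigma_y:\Omega_y\to J$ of $\varphi$. We call $y$ *good* if almost every disc at $y$ lies in $\Omega_y$.

**2.5. Proposition.** *If good points are dense in $J$, then $P$ is fundamental and the balls $B_y$ with $y$ good cover $M$.*

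**Proof.** Call an open subset of an open set $U\subset M$ *ample* in $U$ if it meets every nonempty connected open subset of $U$ in a nonempty connected set. It suffices to test this on a base of connected open sets. The intersection of two ample subsets is ample.

If $y$ is good, then $[a,b]\subset\Omega_y$ for almost every pair $(a,b)\in B_y\times B_y$. Testing on Euclidean balls, we see that $\Omega_y$ is ample in $B_y$. It also has full measure in $B_y$.

A *quasi-section* over $U$ is a continuous section of $\varphi$ over an ample subset of $U$. We identify two quasi-sections if they agree wherever both are defined. Over a connected $U$, this happens as soon as they agree at one point, because their common domain is connected. Let $\widehat J\to M$ be the étale space of germs of quasi-sections.

Every point of $M$ has a connected open neighbourhood $U$ such that $U\subset B_y$ whenever $\varphi y\in U$. Consider a quasi-section over a connected open subset of $U$. Its image is open and so contains a good point $y$. Then $\sigma_y$ extends it to $U$. Thus each germ over $U$ comes from exactly one quasi-section over $U$, which means that $\widehat J\to M$ is a covering. It is trivial because $M$ is simply-connected.

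Sending $y$ to the germ of the local inverse of $\varphi$ at $y$ defines a continuous injection $J\to\widehat J$ over $M$. As $J$ is connected, its image lies in one sheet. So $\varphi$ is injective. This sheet covers $M$, hence every $U$ as above meets $\varphi J$ and lies in some $B_y$ with $y$ good. In particular, $\varphi J$ has full measure. ∎

The set $Gf(Z)$ is contained in a countable union of submanifolds of codimension $\ge3$. It is therefore null, and if $\varphi y\notin Gf(Z)$, almost every disc at $y$ misses it. The next lemma shows that, within a compact part of $P$, this set is the only obstacle to lifting.

**2.6. Lemma.** *Let $c:[0,1)\to J$ be a path whose trace is relatively compact in $P$. If $\varphi c(t)\to p\notin Gf(Z)$ as $t\to1$, then $c$ converges in $J$.*

**Proof.** Let $X\subset P$ be the set of limits of sequences $x_j$ such that $c(t_j)=[\gamma_j,x_j]$ and $t_j\to1$. It is compact and nonempty, and each of its neighbourhoods contains the trace of a tail of $c$.

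Suppose that such a sequence has a limit $x\notin Z$. Take a neighbourhood $U$ of $[1,x]$ that $\varphi$ maps homeomorphically onto a ball centred at $f(x)$. For large $j$, we have $c(t_j)\in\gamma_jU$, and the ball $\gamma_j\varphi U$ contains both $p$ and $\varphi c[t_j,1)$. By uniqueness of lifts, the tail lies in $\gamma_jU$ and converges.

It remains to exclude the case $X\subset Z$. Let $k$ be least with $X\cap Z_k\ne\varnothing$, and let $Q$ be a compact neighbourhood of $X$ disjoint from $Z_{k-1}$. For each facet $s$, the set $(Q\cap Z_k)\setminus s$ is compact, because every $k$-dimensional stratum is open and closed in $Z_k\setminus Z_{k-1}$. Fix a metric $d_0$ on $P$ and choose $\eta>0$ such that

- $Q$ contains the closed $2\eta$-neighbourhood of $X$;
- if $x\in Q\cap s$, $z\in Q\cap Z_k$, and $d_0(x,z)\le\eta$, then $z\in s$;
- $f(x)\ne f(z)$ for distinct $x,z\in Q$ with $d_0(x,z)\le\eta$.

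Choose $0<\eta'<\eta$ so that each $\iota_s$ takes $\eta'$-close points of $Q\cap s$ to $\eta$-close points. By compactness, there is $\varepsilon>0$ such that, for $x,z\in Q$,
$$d_0(x,z)\le\eta\ \text{ and }\ d(fx,fz)<\varepsilon\quad\Longrightarrow\quad d_0(x,z)<\eta'.\tag{$*$}$$
Passing to a tail, assume that the trace is within $\eta$ of $X$ and that $\varphi c$ lies in $B(p,\varepsilon/2)$.

Let $q\in B(p,\varepsilon/2)$. Say that a representative $(\gamma,x)$ of $c(t)$ *sees* $q$ if $q=\gamma f(z)$ for some $z\in Z_k$ with $d_0(x,z)\le\eta$. If this holds and $x\in s$, then $z\in s$ and $d_0(\iota_sx,\iota_sz)\le\eta$. So the property does not depend on the representative. It is also locally constant in $t$, by Lemma 2.3, the gap in $(*)$, and the finiteness of the fibres of $f$. Hence it holds for all $t$ or for none.

Now take $c(t_j)=[\gamma_j,x_j]$ with $t_j\to1$ and $x_j\to z\in X\cap Z_k$. The points $q_j:=\gamma_jf(z)$ tend to $p$, and for large $j$ they are seen from $c(t_j)$. So they are seen from a fixed representative $(\gamma,x)$ of $c(0)$. They therefore lie in the closed set $\gamma f(Z)$, and so does $p$. This is a contradiction. ∎

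## 3. Poincaré's Polyhedron Theorem for Noncompact Polyhedra

**3.1.** In 3.1–3.4, *the polyhedron has finitely many faces and $f$ is injective on each component.* Nothing is assumed about the mutual position of different components. Put $d(x,x'):=d(fx,fx')$ for points of the same component and $d(x,x'):=\infty$ otherwise. The distance to the empty set is $\infty$.

Fix $o\in M$ and put $r(x):=d(o,fx)$. A *gauge* is a nonincreasing function $\rho:[0,\infty)\to(0,1]$. We abbreviate $\rho(r(x))$ to $\rho(x)$. The separation condition is as follows.

**(3$_\rho$)** For every $\vartheta>0$ there is $\varepsilon(\vartheta)>0$ such that, for every facet $s$, every face $F$, and every $x\in s$,
$$d(x,F)<\varepsilon(\vartheta)\rho(x)\quad\Longrightarrow\quad d(x,F\cap s)<\vartheta\rho(x).$$

The polyhedra of [AGr, Theorem 3.5] have no corners and satisfy this condition with $\rho\equiv1$. For intersecting facets it is Condition (3) of that theorem, and for disjoint $F$ and $s$ it follows from Strong Simplicity.

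**3.2.** The *star* $\operatorname{St}(\gamma,F)$ is the smallest set of pairs that contains $(\gamma,F)$ and is closed under the moves
$$(\gamma',F')\mapsto(\gamma'\gamma_s^{-1},\iota_sF'),\qquad s\text{ a facet containing }F'.$$
The sets $\gamma'f(F')$ and $\gamma'f(\partial F')$ are the same for all pairs in a star. A face $F$ is *tame* if the points $\gamma'o$, for $(\gamma',F')\in\operatorname{St}(1,F)$, lie in a compact subset of $M$.

Faces of codimension $\le2$ have finite stars by (2), so they are tame. A face $F$ containing a compact face $F_0$ is also tame. Indeed, the isometries $\gamma'^{-1}$ take $f(F_0)$ into the image of the union of all compact faces, and so they stay in a compact subset of $\operatorname{Isom}M$.

If all faces are tame, let $D<\infty$ bound all the distances $d(o,\gamma'o)$ above. Otherwise put $D:=\infty$. We say that a pair of positive numbers $(\lambda,K)$ *fits* $x\in P$ if
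$$\lambda\le\rho(t)\le K\lambda\quad\text{for all }t\ge0\text{ with }|t-r(x)|\le D+1.$$

A pair $(\gamma',x')$ is *attached* to a star if the star contains some $(\gamma',F')$ with $F'$ in the component of $x'$. A path in $J$ *stays in* the star if all representatives of all its points are attached to it. If $(\gamma',x')$ is attached to $\operatorname{St}(\gamma,F)$, then $d(\gamma o,\gamma'o)\le D$, and hence
$$|r(x')-r(x)|\le D+d\big(\gamma'f(x'),\gamma f(x)\big)\quad\text{for all }x\in P.\tag{$**$}$$
If $x\in F^\circ$, all representatives of $[\gamma,x]$ are attached to $\operatorname{St}(\gamma,F)$. So the values of $r$ at the representatives of one point differ by at most $D$.

**3.3. Lemma.** *Assume* (3$_\rho$). *Let $(\lambda,K)$ fit $x$, let $0<\vartheta\le1$, and let $c$ be a path issuing from $[\gamma,x]$ such that $\varphi c$ lies in $B(\gamma f(x),1)$.*

(a) *Let $F$ be a face in the component of $x$. If $d(\varphi c,\gamma f(F))<\varepsilon(\vartheta)\lambda$ and $d(\varphi c,\gamma f(\partial F))\ge K\vartheta\lambda$ at every point of $c$, then $c$ stays in $\operatorname{St}(\gamma,F)$.*

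(b) *There exist a number $\delta=\delta(K,\vartheta)\in(0,1)$, independent of $x$ and $\lambda$, and a face $F$, independent of $c$, such that $d(x,F)<\vartheta\lambda$ and $c$ stays in $\operatorname{St}(\gamma,F)$ whenever $\varphi c$ lies in $B(\gamma f(x),\delta\lambda)$.*

**Proof.** (a) Let a representative $(\gamma',x')$ of a point of $c$ be attached to the star by means of $F'$. By $(**)$, we have $\lambda\le\rho(x')\le K\lambda$. Hence
$$d(x',F')<\varepsilon(\vartheta)\rho(x'),\qquad d(x',\partial F')\ge\vartheta\rho(x').$$
If $x'\in s$, then (3$_\rho$) shows that $F'\cap s\not\subset\partial F'$, that is, $F'\subset s$. So $(\gamma'\gamma_s^{-1},\iota_sx')$ is attached as well. Thus, if one representative of $c(t)$ is attached, all are. By Lemma 2.3 this property is locally constant in $t$, and it holds at the initial point.

(b) Put $\delta_{-1}:=\vartheta$ and
$$\delta_k:=\tfrac12\min\Big(\delta_{k-1},\ \varepsilon\Big(\frac{\delta_{k-1}}{2K}\Big)\Big)\quad(0\le k\le n),\qquad\delta:=\delta_n.$$
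Take the least $k$ for which some $k$-dimensional face $F$ satisfies $d(x,F)<\delta_k\lambda$. It exists because $x$ lies in an $n$-dimensional face. By minimality, $d(x,\partial F)\ge\delta_{k-1}\lambda$. Along $\varphi c$, the distance to $\gamma f(F)$ is less than $2\delta_k\lambda$, and the distance to $\gamma f(\partial F)$ is at least $\delta_{k-1}\lambda/2$. Now apply (a) with $\delta_{k-1}/(2K)$ in place of $\vartheta$. ∎

**3.4. Theorem.** *Let $P$ be a polyhedron with finitely many faces such that $f$ is injective on each component. Suppose that* (1), (2), *and* (3$_\rho$) *hold, where*
$$\int_0^\infty\rho(t)\,dt=\infty.$$

(a) *$P$ tessellates $M$ if and only if all its corners are tame. In particular, it does so if it has no corners or if every corner contains a compact face.*

(b) *If $\rho\equiv1$, then $P$ is fundamental and its copies cover $M$, whether or not the corners are tame.*

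**Proof.** If $(\gamma',F')\in\operatorname{St}(1,F)$, then $\gamma'f(P)\supset f(F)$. So local finiteness implies tameness. From now on we assume that all faces are tame or that $\rho\equiv1$.

**First step.** *If all faces are tame, then $r$ is bounded on the trace of every bounded subset of $J$.*

Put $L:=4D+4$, $\lambda_j:=\rho((j+1)L)$, and $\delta:=\delta(2,1)$. Call an integer $j\ge0$ *regular* if $\rho(jL)\le2\lambda_j$. The sequence $\lambda_j$ is nonincreasing and at least halves at each irregular index. So its sum over the irregular indices is finite, and its sum over the regular ones is infinite.

Let $j$ be regular, and let the trace of a path contain both a point with $r\le jL$ and a point with $r\ge(j+1)L$. We claim that the path has length at least $\delta\lambda_j$. The values of $r$ at the representatives of one point differ by at most $D$. By connectedness, the path therefore contains a point $[\gamma,x]$ with $|r(x)-(j+\frac12)L|\le D$. The pair $(\lambda_j,2)$ fits $x$. If the path were shorter than $\delta\lambda_j$, we could apply Lemma 3.3(b) in both directions from $[\gamma,x]$. Then $(**)$ would give $|r-(j+\frac12)L|\le2D+1<L/2$ on the whole trace, which is false.

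Let $E_j:=\{[\gamma,x]\mid r(x)\le jL\}$ and define on $J$
$$h_j:=\min\Big(1,\frac{\operatorname{dist}_J(\cdot,E_j)}{\delta\lambda_j}\Big).$$
This function is $\Gamma$-invariant and Lipschitz. It vanishes where $r\le jL$ and, by the claim, equals $1$ where $r\ge(j+1)L$. Given weights $w_j\ge0$ whose sum over the regular indices is infinite, put
$$h:=\sum_{j\text{ regular}}w_jh_j.\tag{$\dagger$}$$
Then $h$ is locally Lipschitz, and $h[\gamma,x]\to\infty$ as $r(x)\to\infty$. Almost everywhere on the shell $jL\le r\le(j+1)L$, we have $|\nabla h|\le w_j/(\delta\lambda_j)$ if $j$ is regular, and $\nabla h=0$ otherwise. The choice $w_j:=\delta\lambda_j$ makes $h$ $1$-Lipschitz on $J$. This proves the assertion.

It follows that, for every bounded subset of $J$, some pair $(\lambda,1/\lambda)$ fits all points of its trace. The same is trivially true when $\rho\equiv1$.

**Second step.** *If $c:[0,1)\to J$ has finite length and $\varphi c(t)\to p\notin Gf(Z)$, then $c$ converges.*

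Take $(\lambda,K)$ with $K\lambda=1$ that fits the whole trace. We first show that the trace of some tail is at positive distance from $Z$. Otherwise, let $k\le n-3$ be least such that the trace of every tail is at distance $0$ from $Z_k$. Passing to a tail, we may assume that, for some $\vartheta\in(0,1]$,

- the trace is at distance at least $2\vartheta$ from $Z_{k-1}$;
- $\varphi c$ has diameter less than $\min(\vartheta,\varepsilon(\vartheta)\lambda/2)$.

There are points $c(t_j)=[\gamma_j,x_j]$ with $t_j\to1$ and $k$-dimensional faces $F_j$ with $d(x_j,F_j)\to0$. For large $j$, Lemma 3.3(a) applies to $c$ run backwards from $t_j$ to $0$. So a fixed representative $(\gamma,x)$ of $c(0)$ is attached to $\operatorname{St}(\gamma_j,F_j)$, and therefore $\gamma_jf(F_j)\subset\gamma f(Z)$. Since $d(p,\gamma_jf(F_j))\to0$, we get $p\in\gamma f(Z)$, a contradiction.

Now apply Lemma 3.3(b) with $\vartheta$ smaller than this positive distance. Some tail of $c$ stays in the star of a face that is not a corner. This star is finite and $f$ is proper, so the trace of the tail is relatively compact. By Lemma 2.6, $c$ converges.

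Consequently, every smooth path in $M\setminus Gf(Z)$ lifts from any point of $J$ over its origin. So every $y$ with $\varphi y\notin Gf(Z)$ is good, and $P$ is fundamental by Proposition 2.5. By general position, any two points of $M\setminus Gf(Z)$ are joined by a smooth path in this set. Hence $\varphi J\supset M\setminus Gf(Z)$, and the copies of $f(P)$ cover $M$. This proves (b).

**Third step.** *If all faces are tame, the family of copies is locally finite.*

Let $p\in B_y$ with $y$ good. The set $\sigma_y\Omega_y$ is bounded in $J$, so some $(\lambda,K)$ fits its whole trace. Let $U\subset B_y$ be a connected open neighbourhood of $p$ of diameter less than $\delta(K,1)\lambda$. As $\Omega_y$ is ample, $U\cap\Omega_y$ is path-connected and dense in $U$. By Lemma 3.3(b), all representatives of the points of $\sigma_y(U\cap\Omega_y)$ are attached to a single star.

If $gf(P)$ meets $U$, then $gf(P^\circ)$ meets $U\cap\Omega_y$. Since $\varphi$ is injective, $g$ occurs in that star. By tameness, $go$ lies in a fixed compact set. As $G$ is discrete, there are only finitely many such $g$. ∎

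**3.5.** We return to arbitrary polyhedra in the sense of 2.1. Thus $f$ need not be injective on the components, and there may be infinitely many faces.

A *height* is a function $h:P\setminus Z\to[0,\infty)$ such that

- $h$ is locally Lipschitz with respect to $d(fx,fx')$;
- $h\iota_s=h$ on $s\setminus Z$ for every facet $s$;
- every set $\{h\le C\}$ is relatively compact in $P$.

For a nondecreasing function $\Phi:[1,\infty)\to(0,\infty)$, the *$\Phi$-energy* of $h$ is
$$\int_{P^\circ\cap\{|\nabla h|>1\}}\Phi(|\nabla h|).$$
For $m\ge2$, *Calderón's condition* is
$$\int_1^\infty\Big(\frac t{\Phi(t)}\Big)^{1/(m-1)}dt<\infty.\tag{C$_m$}$$
It is equivalent to $\sum_ja_j<\infty$, where $a_j:=\big(2^{jm}/\Phi(2^j)\big)^{1/(m-1)}$. Each (C$_m$) implies (C$_2$). For $\Phi(t)=t^p$, Condition (C$_m$) means $p>m$.

We need the following form of Calderón's estimate [Cal].

**3.6. Lemma.** *Let $B\subset\mathbb R^m$ be bounded, open, and convex, and let an open set $U\subset B$ contain $[a,b]$ for almost every $(a,b)\in B\times B$. Let $u$ be continuous and $\omega\ge0$ a finite Borel function on $U$, with $|u(a)-u(b)|\le C\int_{[a,b]}\omega$ for all segments in $U$. If* (C$_m$) *holds and $\int_{\{\omega>1\}}\Phi(\omega)<\infty$, then $u$ is bounded.*

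**Proof.** Integration in polar coordinates gives, for almost every $a$,
$$\int_B|u(a)-u(b)|\,db\le C'\int_U\omega(z)|a-z|^{1-m}dz.$$
The set $\{\omega\le1\}$ makes a bounded contribution to the right-hand side. Let $\mu_j$ be the measure of $\{2^j<\omega\le2^{j+1}\}$. The integral of $|a-z|^{1-m}$ over this set is at most a constant times $\mu_j^{1/m}$. By Hölder's inequality,
$$\sum_{j\ge0}2^j\mu_j^{1/m}\le\Big(\sum_j\Phi(2^j)\mu_j\Big)^{1/m}\Big(\sum_ja_j\Big)^{(m-1)/m}<\infty.$$
So the right-hand side is bounded independently of $a$. Hence $|u(a)-u(a')|$ is bounded for almost all $a,a'$, and by continuity for all of them. ∎

**3.7. Theorem.** *Let $P$ be a polyhedron with a face-pairing satisfying* (1) *and* (2).

(a) *If $P$ has a height of finite $\Phi$-energy and $\Phi$ satisfies* (C$_2$), *then $P$ is fundamental.*

(b) *If, moreover, $\Phi$ satisfies* (C$_m$) *for $m=\max(2,n-1)$, then $P$ tessellates $M$.*

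(c) *Conversely, if $M$ is complete and $P$ tessellates $M$, then $P$ has a height whose $\Phi$-energy is zero for every $\Phi$.*

**Proof.** A height defines a $\Gamma$-invariant locally Lipschitz function $h$ on $J$. Put
$$\omega(y):=\limsup_{y'\to y}\frac{|h(y')-h(y)|}{\operatorname{dist}_J(y',y)}.$$
This Borel function equals $|\nabla h|$ almost everywhere, and its integral along any smooth path bounds the variation of $h$. Let $W:=\Phi(\omega)$ where $\omega>1$, and $W:=0$ elsewhere.

**First step.** We prove (a). The time $t$ map $\Psi_t$ of the geodesic flow of $J$ is defined on an open subset of the unit tangent bundle. It is injective, preserves Liouville measure, and commutes with $\Gamma$. Let $S$ be the set of unit vectors based in $[1,P^\circ]$, and regard $W$ as a function on unit vectors. Omitting the vectors on which $\Psi_t$ is undefined, we have
$$\int_SW\circ\Psi_t=\sum_{\gamma}\int_{\Psi_t(S)\cap\gamma S}W=\sum_\gamma\int_{\Psi_t(\gamma^{-1}S)\cap S}W\le\int_SW<\infty.$$

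Integrate against $t\,dt$ over $[0,1]$, and use Fubini's theorem and $\Gamma$-invariance. For almost every $y\in J$ and almost every disc $\Delta$ at $y$, the function $W\circ\sigma_y$ is integrable over $\Delta\cap\Omega_y$. We may also assume that $\Delta$ misses $Gf(Z)$.

Let $\Delta'\subset\Delta$ be the largest open concentric disc contained in $\Omega_y$, and suppose that $\Delta'\ne\Delta$. By Lemma 3.6 with $m=2$, the function $h\circ\sigma_y$ is bounded on $\Delta'$. So the lifts of the radii of $\Delta'$ have relatively compact traces, and they converge by Lemma 2.6. Thus the open set $\Omega_y$ contains the closure of $\Delta'$, contrary to maximality. Hence almost every $y$ is good, and Proposition 2.5 applies.

**Second step.** We prove (b). If $n=2$, then $\Omega_y=B_y$ for good $y$. So $\varphi$ is a homeomorphism onto $M$, and local finiteness follows from Lemma 2.3.

Let $n\ge3$. Identify $J$ with $\varphi J$ and $\Gamma$ with $G$, and extend $W$ by zero to $M$. For a compact $Q\subset M$, the number of $g\in G$ taking a given point into $Q$ is at most the number of $g$ with $gQ\cap Q\ne\varnothing$, which is finite. Hence $W$ is locally integrable on $M$.

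Let $p\in B_y$ with $y$ good, and take a closed cube $Q_0\subset B_y$ centred at $p$. Almost every segment in $B_y$ lies in $J$. By Fubini's theorem, for almost every affine map $A$ close to the identity, the parallelepiped $Q:=AQ_0$ has two properties:

- in each side of $Q$, almost every segment lies in $J$;
- $W$ is integrable over $\partial Q$.

By Lemma 3.6 with $m=n-1$ and continuity, $h\le C$ on $J\cap\partial Q$ for some $C$.

Let $X\subset P$ be a compact set that contains $\{h\le C\}$ and meets every component of $P^\circ$. Suppose that $gf(P)$ meets the interior of $Q$. Then so does $gf(V)$ for some component $V$ of $P^\circ$. The connected set $gf(V)\subset J$ either lies in $Q$ or meets $\partial Q$. In both cases $gf(X)$ meets $Q$, and this happens for only finitely many $g$.

**Third step.** For (c), put $h(x):=d(fx,Go)$, where $o\in M$ is any point. This function is $1$-Lipschitz and compatible with the pairings. If $h(x)<C$, then $gf(x)\in B(o,C)$ for some $g\in G$. The ball is relatively compact, so only finitely many $g$ can occur. Since $f$ is proper, the set $\{h<C\}$ is relatively compact. ∎

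Theorem 3.7 also gives conditions on the shape of $P$ in cases where $\int\rho$ converges.

**3.8. Corollary.** *Let $M$ be complete and let $P$ be as in* 3.1, *with tame corners. Suppose that* (1), (2), *and* (3$_\rho$) *hold with $\rho(t)=(1+t)^{-a}$, $a>1$, and that the shell $\{x\in P^\circ\mid t\le r(x)\le t+1\}$ has volume $O(t^{-b})$. Put $p:=(b-1)/(a-1)$. If $p>2$, then $P$ is fundamental. If also $p>n-1$, then $P$ tessellates $M$.*

**Proof.** The construction $(\dagger)$ does not use the divergence of $\int\rho$, and all large $j$ are regular. Take $w_j:=1/(j\log j)$ for large $j$ and $w_j:=0$ otherwise. Since $M$ is complete, $h$ is a height. Its energy for $\Phi(t)=t^p$ is at most a constant times
$$\sum_jw_j^p\,j^{ap-b}=\sum_j\frac1{j(\log j)^p}<\infty.\qquad∎$$

**3.9. Proposition.** *Let $n\ge3$. In each of the following cases there is an embedded polyhedron in $\mathbb R^n$, with finitely many faces and a face-pairing satisfying* (1) *and* (2), *that has the stated properties.*

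(a) *If $\rho$ is a gauge with $\int_0^\infty\rho<\infty$: there are no corners,* (3$_\rho$) *holds, and $G$ is not discrete.*

(b) *If $\Phi$ fails* (C$_2$): *there is a height of finite $\Phi$-energy, and $G$ is not discrete.*

(c) *If $\Phi$ fails* (C$_{n-1}$): *there is a height of finite $\Phi$-energy, and the copies do not cover $\mathbb R^n$.*

**Proof.** (a) Smoothing a translate of $\rho$, we obtain a smooth nonincreasing function $\nu:\mathbb R\to(0,1]$ that equals $1$ on $(-\infty,2]$, is integrable at $+\infty$, and satisfies $\nu(t+2)\ge\rho(|t|)$ for all $t$. Put $R(t):=\int_t^\infty\nu$. In cylindrical coordinates $(u,\theta,t)$ on $\mathbb R^3$, let
$$P:=\{0\le\theta\le1,\ \ R(t+1)\le u\le R(t)\}.$$
Its four facets are paired by the rotation through the angle $1$ about the axis and by the unit translation along the axis. The four edges have right angles and form one geometric cycle, because the two isometries commute. So (1) and (2) hold. The rotation has infinite order, so $G$ is not discrete.

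To check (3$_\rho$), take the origin for $o$, so that $\rho(x)\le\nu(t+2)$. The facets are the zero sets in $P$ of the nonnegative $2$-Lipschitz functions
$$\psi_1:=R(t)-u,\quad\psi_2:=u-R(t+1),\quad\psi_3:=u\sin\theta,\quad\psi_4:=u\sin(1-\theta).$$
For opposite facets we have
$$\psi_1+\psi_2\ge\nu(t+1)\ge\rho(x),\qquad\psi_3+\psi_4\ge u\sin1\ge\nu(t+2)\sin1>\rho(x)/2.$$

Let $x\in s$ and $\eta:=d(x,F)<\rho(x)/4$. The functions defining $F$ are at most $2\eta<\rho(x)/2$ at $x$, so none of them belongs to the facet opposite to $s$. We can therefore move $x$ into $F\cap s$ by a rotation along an arc of length at most $\pi\eta$, followed by a radial move of length at most $2\eta$. Thus $d(x,F\cap s)\le6\eta$, which gives (3$_\rho$). The same estimates apply to $P\times\mathbb R^{n-3}$.

(b), (c) Fix any $R$ as above. For (b), put $m:=2$ and take $P\times[0,1]^{n-3}$, pairing the new facets by unit translations. For (c), put $m:=n-1$ and take
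$$\{(v,t)\in\mathbb R^{n-1}\times\mathbb R\mid R(t+1)\le u\le R(t)\},\qquad u:=|v|,$$
with its two facets paired by the unit translation. Its copies miss the axis $v=0$.

In both cases, let $\omega\ge0$ be a locally bounded Borel function on $(0,1]$ with $\int_0^1\omega=\infty$. The function equal to $\int_u^1\omega$ for $u\le1$ and to $u-1$ for $u\ge1$ is a height. For fixed $u$, the coordinate $t$ ranges over an interval of length $1$. So the energy is a constant times $\int_{\{\omega>1\}}\Phi(\omega(u))u^{m-1}du$.

The numbers $a_j$, $j\ge0$, of 3.5 have unbounded partial sums $S_j$. Put $b_j:=a_j/S_j\le1$. By the Abel–Dini theorem, $\sum b_j=\infty$ and $\sum a_j/S_j^m<\infty$. Let $\omega(u)$ be the largest $2^j$ with $u\le b_j2^{-j}$, and $0$ if there is none. Then $\int_0^1\omega\ge\frac12\sum b_j=\infty$, whereas
$$\int_{\{\omega>1\}}\Phi(\omega)u^{m-1}du\le\sum_j\Phi(2^j)(b_j2^{-j})^m=\sum_j\frac{a_j}{S_j^m}<\infty.\qquad∎$$

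## 4. Final Remarks

**4.1.** Tameness does not follow from the other hypotheses of Theorem 3.4, even for $\rho\equiv1$. For $v\in\mathbb R^3\setminus\{0\}$, put $\chi(v):=v_1/|v|^2$. Let $P\subset\mathbb R^3\times\mathbb R$ be the closure of $\{\chi(v)\le t\le\chi(v)+1\}$. It has no edges and two facets, which are paired by the unit translation. They meet exactly along the axis $v=0$, the only corner.

The gradient of $\chi$ is bounded away from any tube around the axis, so (3$_\rho$) holds with $\rho\equiv1$. But every copy of $P$ contains the axis. Thus the conclusion of Theorem 3.4(b) cannot be strengthened to local finiteness. We do not know whether that conclusion persists for untame corners and every gauge with divergent integral.

**4.2.** Heights of zero energy are often at hand.

- If $M$ is complete and the pairings preserve $r$, as they do for Dirichlet polyhedra, then $r$ is a height.
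- If the ends of $P$ are cusps with compact cross-sections and carry horoballs compatible with the pairings, then the depth inside these horoballs is a height.
- If $P$ is compact, then $0$ is a height.

In these cases Theorem 3.7 requires no verification of simplicity and none at the corners.

**4.3.** Theorem 3.7 replaces simplicity by the local injectivity of $f$. One cannot go further and impose only (1) and (2) on a closed chain of facets, without asking that it bound an immersed region. Consider the regular star octagon $\{8/3\}$ in the Euclidean plane, with its sides cooriented towards the centre and opposite sides paired by translations. Condition (1) holds. The eight vertices form one geometric cycle and each has angle $\pi/4$, so (2) holds as well. Yet the translations generate a dense subgroup of $\mathbb R^2$.
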